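\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\;dx}
\newcommand{\K}{\mathsf K_{p,d}}
\newcommand{\Cpd}{\mathsf C_{p,d}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Improved interpolation inequalities by induction]{Improved interpolation inequalities by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault and Toscani proved that, once the second moment is normalized, the deficit in a family of sharp Gagliardo-Nirenberg-Sobolev inequalities bounds the square of a relative entropy with respect to the optimal functions. We give a short proof which uses only Fubini's theorem and calculus in one variable. The sharp inequalities are not assumed. They come out of the same argument, an induction on the dimension in which each hyperplane section of a function is compared with a section of a Barenblatt profile. No flow, transport map, rearrangement or compactness argument is involved. We also show that the constant in the remainder term is optimal.
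\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $d\ge2$ and $p>1$, with $p<d/(d-2)$ if $d\ge3$. For a real valued function $f$, we write
\[
\sI[f]:=\int|\nabla f|^2\,,\quad\sE[f]:=\int|f|^{p+1}\,,\quad\sM[f]:=\int|f|^{2p}\,,
\]
and call $\sM[f]$ the \emph{mass} of $f$. Our subject is the Gagliardo-Nirenberg-Sobolev inequality in its non-homogeneous form,
\begin{equation}\label{GN}
\delta[f]:=\sI[f]+\sE[f]-\K\,\sM[f]^\gamma\ge0\,,\quad\gamma:=\frac{d+2-p\,(d-2)}{d-p\,(d-4)}\,.
\end{equation}
Here $\K$ is the best constant and $f$ belongs to $\mathrm L^{p+1}\cap\mathcal D^{1,2}(\R^d)$, the completion of $C_c^\infty(\R^d)$ for the norm $\|\nabla f\|_2+\|f\|_{p+1}$. M.~Del Pino and J.~Dolbeault found in~\cite{DD} that the optimal functions are, up to sign and translation, among the \emph{Barenblatt profiles}
\[
g_{a,b}(x):=\big(a+b\,|x|^2\big)^{-\frac1{p-1}}\,,\quad a,b>0\,.
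\]
We shall not use this fact. Let $\mathfrak M$ be the set of all translates of these profiles. The distance from $f$ to $\mathfrak M$ is measured by the \emph{relative entropy} $\cR[f]:=\inf_{g\in\mathfrak M}\cR[f|g]$, where
\[
\cR[f|g]:=\ird{\Big[g^{1-p}\,\big(|f|^{2p}-g^{2p}\big)-\tfrac{2p}{p+1}\,\big(|f|^{p+1}-g^{p+1}\big)\Big]}\,.
\]
The integrand is non-negative, because $u\mapsto u^{(p+1)/(2p)}$ is concave.

Since $\delta$ is not scale invariant, a scale has to be selected. This is done through the second moment. We set
\begin{equation}\label{nu}
\sN[f]:=\frac{\ird{|x|^2\,|f|^{2p}}}{\sM[f]^\gamma}\,,\quad\nu_*:=\frac{d\,(p-1)\,\sigma_*\,M_*^{1-\gamma}}{d+2-p\,(d-2)}\,,
\end{equation}
where $M_*:=\sM[g_{1,1}]$ and
\[
\sigma_*:=\left(4\,\frac{d-p\,(d-2)}{(p-1)^2\,(p+1)}\right)^{\frac{4p}{d-p\,(d-4)}}\,.
\]
We shall see that $\nu_*$ is the value of $\sN$ on the profiles $g_{a,b}$ which achieve equality in~\eqref{GN}. Finally, let
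\[
\beta:=2\,\frac{d-p\,(d-2)}{d-p\,(d-4)}\in(0,1)\,.
\]

\begin{theorem}\label{Thm:Main}
Let $d\ge2$ and $p>1$, with $p<d/(d-2)$ if $d\ge3$. Every non-zero $f\in\mathrm L^{p+1}\cap\mathcal D^{1,2}(\R^d)$ with $\sN[f]\le\nu_*$ satisfies
\begin{equation}\label{Main}
\delta[f]\ge\Cpd\,\frac{\cR[f]^2}{\sM[f]^\gamma}\,,\quad\mbox{where}\quad\Cpd:=\frac{(p+1)^2}{8\,p^2\,\beta\,(1-\beta)\,\K}\,.
\end{equation}
\end{theorem}

Closed expressions for $\K$ and $\Cpd$ are given in Appendix~\ref{Sec:Appendix}. Neither the constant nor the condition on the moment can be improved.

\begin{proposition}\label{Prop:Sharp}
The constant $\Cpd$ is optimal, even among the functions such that $\sN[f]=\nu_*$. If $\nu>\nu_*$, there is no positive constant for which~\eqref{Main} holds for all $f$ such that $\sN[f]=\nu$.
\end{proposition}

The case $\sN[f]=\nu_*$ of Theorem~\ref{Thm:Main} is the main result of J.~Dolbeault and G.~Toscani in~\cite[Theorem~1]{DT13}. Their constant is smaller than $\Cpd$ by the factor $4p/(d\,(p-1))>2$, and they left its optimal value open. The arXiv version of~\cite{DT13} displays the normalization with $M_*^{\gamma-1}$ instead of $M_*^{1-\gamma}$, and with $d+2-p\,(d-2)$ instead of $d-p\,(d-2)$ in $\sigma_*$. These are misprints: the condition used in the proof, in~\cite[Section~6]{DT13}, is $\sN[f]=\nu_*$. In any case, Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Sharp} together settle the statement for every value of the normalization constant.

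\medskip Estimates of this kind go back to a question of H.~Brezis and E.~Lieb~\cite{BrL} on Sobolev's inequality, answered by G.~Bianchi and H.~Egnell in~\cite{BE}. We refer to~\cite{BDNS} for later developments, including bounds which are linear in the relative entropy under an additional assumption on the tails. The proof in~\cite{DT13} differentiates a Fisher information along a non-local fast diffusion flow. The simplest proof known to us is due to the same authors~\cite[Sections~4.1 and~5.2]{DT16}; see also~\cite{CT} for a related use of R\'enyi entropies. It takes the sharp inequality of~\cite{DD} as an input, in scale invariant form, and obtains the remainder term by convexity. That deduction is short, so the difficulty lies in the sharp inequality. The latter has been proved
\begin{itemize}
\item by compactness, symmetrization and a uniqueness theorem for an ODE~\cite{DD};
\item by nonlinear diffusion flows, see for instance~\cite{ST,DTb};
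\item by means of the Brenier map~\cite{CNV};
\item from inequalities of Brunn-Minkowski type and Hamilton-Jacobi equations~\cite{BL,BCFGG};
\item from the sharp Sobolev inequality in a higher dimension, following D.~Bakry, see~\cite[Section~6.10]{BGL} and, for a recent variant,~\cite{WZ}.
\end{itemize}

\medskip Our purpose is to remove this difficulty. All of the above tools are replaced by one elementary statement, Lemma~\ref{Lem:Induction}. The starting point is that the section of $g_{a,b}$ by the hyperplane $x_1=s$ is the profile $g_{a+bs^2,b}$ in one dimension less. We match each section of $f$ with the section of $g_{a,b}$ which has the same $\mathrm L^{p+1}$ norm, and apply the induction hypothesis to it. The parameter $a+b\,s^2$ then produces an extra term, proportional to $s^2$. This term is exactly what is needed to complete a square with $|\partial_1f|^2$, and the cross term is an exact derivative.

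Several ideas are borrowed. In dimension one, the argument is essentially the one of B.~Sz.-Nagy~\cite{Nagy}. Matching sections and arguing by induction is the classical route to the Brunn-Minkowski and Pr\'ekopa-Leindler inequalities, see~\cite{Gardner}. Bakry's method also relies on the fact that sections and marginals of profiles are profiles, but it goes down in dimension from a known sharp inequality, while we go up from dimension zero. The last step, from Proposition~\ref{Prop:Scaled} to Theorem~\ref{Thm:Main}, is the convexity argument of~\cite{DT16} in dual form, and the value of $\Cpd$ can be read from that paper. We have not found the induction itself, or the optimality of $\Cpd$, in the literature.

\medskip Section~\ref{Sec:Induction} contains the induction. In Section~\ref{Sec:Scaled} it is turned into a one-parameter family of sharp inequalities, from which both results are deduced in Section~\ref{Sec:Proofs}. A few comments are gathered in Section~\ref{Sec:Conclusion}.

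\section{The induction on the dimension}\label{Sec:Induction}

The exponent $p$ is kept fixed while the dimension $k$ varies. Let
\[
n:=\frac{2p}{p-1}>2\,,\quad\kappa:=\frac{p^2-1}4\,,\quad\mbox{so that}\quad4\,\kappa\,(n-1)=(p+1)^2\,.
\]
Our assumption on $p$ means that $n>d$. For an integer $0\le k\le n$, the value of $\sE$ on the $k$-dimensional profile $g_{a,b}$ is finite and given by
\begin{equation}\label{Z}
Z_k(a,b):=\int_{\R^k}\big(a+b\,|x|^2\big)^{1-n}\,dx=Z_k(1,1)\;a^{1-n+\frac k2}\;b^{-\frac k2}\,.
\end{equation}
A function on $\R^0$ is a real number $f$, for which $\sI[f]=0$, $\sE[f]=|f|^{p+1}$ and $\sM[f]=|f|^{2p}$. Accordingly, $Z_0(a,b)=a^{1-n}$.

\begin{lemma}\label{Lem:Induction}
Let $a$, $b>0$ and $f\in C_c^1(\R^k)$.
\begin{enumerate}
\item[$(\mathrm A_k)$] If $0\le k\le n-1$ and $\sE[f]=Z_k(a,b)$, then
\[
\kappa\,\sI[f]+(n-k-1)\,b\,\sE[f]\ge(n-1)\,a\,b\,\sM[f]\,.
\]
\item[$(\mathrm B_k)$] If $1\le k\le n$ and $\max_{t\in\R}\sE[f(t,\cdot)]=Z_{k-1}(a,b)$, then
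\[
\kappa\,\sI[f]+(n-k)\,b\,\sE[f]\ge(n-1)\,a\,b\,\sM[f]+b\,Z_k(a,b)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, the condition $|f|^{p+1}=a^{1-n}$ means that $a\,|f|^{p-1}=1$. Hence $\sE[f]=a\,\sM[f]$, and $(\mathrm A_0)$ holds with equality.

\smallskip\noindent\emph{$(\mathrm A_{k-1})$ implies $(\mathrm B_k)$.} Write $x=(t,y)\in\R\times\R^{k-1}$ and
\[
e(t):=\sE[f(t,\cdot)]\,,\quad\mu(t):=\sM[f(t,\cdot)]\,,\quad\varphi(r):=Z_{k-1}(a+b\,r^2,b)\,.
\]
The function $e$ is $C^1$ with compact support, and $\varphi$ decreases from $\max e$ to $0$ on $[0,\infty)$. Wherever $e(t)>0$, we can therefore define $s=s(t)\ge0$ by $\varphi(s)=e(t)$. Applying $(\mathrm A_{k-1})$ to $f(t,\cdot)$ with the parameters $(a+b\,s^2,b)$, we get
\[
\kappa\int|\nabla_yf|^2\,dy+(n-k)\,b\,e\ge(n-1)\,a\,b\,\mu+(n-1)\,b^2s^2\,\mu\,.
\]
Since $\kappa\,X^2+(n-1)\,Y^2\ge(p+1)\,X\,Y$ for all real $X$ and $Y$, we also have
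\[
\kappa\int|\partial_tf|^2\,dy+(n-1)\,b^2s^2\,\mu\ge(p+1)\,b\,s\int|f|^p\,|\partial_tf|\,dy\ge b\,s\,|e'|\,.
\]
When the two inequalities are added, the terms in $s^2$ cancel. We integrate the sum over $\{e>0\}$, outside of which $\mu$ vanishes, and obtain
\[
\kappa\,\sI[f]+(n-k)\,b\,\sE[f]\ge(n-1)\,a\,b\,\sM[f]+b\int_{\{e>0\}}s\,|e'|\,dt\,.
\]
Now $s(t)>r$ if and only if $e(t)<\varphi(r)$. As $e$ goes from $0$ to its maximum and back to $0$, it crosses the interval $(0,\varphi(r))$ at least twice. Using Fubini's theorem, we conclude that
\[
\int_{\{e>0\}}s\,|e'|\,dt=\int_0^\infty\!\!\int_{\{0<e<\varphi(r)\}}|e'|\,dt\,dr\ge2\int_0^\infty\varphi(r)\,dr=Z_k(a,b)\,.
\]

\smallskip\noindent\emph{$(\mathrm B_k)$ implies $(\mathrm A_k)$ if $k\le n-1$.} Assume that $\sE[f]=Z_k(a,b)$. By~\eqref{Z}, replacing $(a,b)$ by $(a/\lambda,\lambda\,b)$ multiplies $Z_{k-1}$ by $\lambda^{n-k}$ and $Z_k$ by $\lambda^{n-k-1}$. We can thus choose $\lambda>0$ so that $(\mathrm B_k)$ applies to $f$ with these new parameters. It gives
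\[
\kappa\,\sI[f]+\big[(n-k)\,\lambda-\lambda^{n-k}\big]\,b\,\sE[f]\ge(n-1)\,a\,b\,\sM[f]\,.
\]
Since $n-k\ge1$, the bracket is at most $n-k-1$ by Bernoulli's inequality.
\end{proof}

\section{A one-parameter family of sharp inequalities}\label{Sec:Scaled}

We return to dimension $d$, where
\[
\beta=\frac{n-d}{n-d/2}\,,\quad1-\gamma=\frac1{n-d/2}\,.
\]
Let $g=g_{a,b}$. Differentiating~\eqref{Z} with respect to $a$ and to $b$, and using $|\nabla g|=\frac{2b}{p-1}\,|x|\,g^p$, we find that
\begin{equation}\label{Profile}
\begin{gathered}
(n-1)\,a\,\sM[g]=\big(n-1-\tfrac d2\big)\,\sE[g]\,,\\
\kappa\,\sI[g]=(n-1)\,b^2\ird{|x|^2\,g^{2p}}=\tfrac d2\,b\,\sE[g]\,.
\end{gathered}
\end{equation}
Moreover $\sM[g]=M_*\,a^{d/2-n}\,b^{-d/2}$. For any given $b$, there is thus exactly one profile of mass $M$, corresponding to $a=(M_*/M)^{1-\gamma}\,b^{\beta-1}$.

Let $b_*:=\kappa/(n-d)$, so that $\sigma_*=b_*^{\beta-2}$. For $\tau>0$, we denote by $G_\tau$ the profile of mass $M$ with $b=\tau\,b_*$. By~\eqref{Profile} and~\eqref{nu}, it satisfies
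\begin{equation}\label{Gtau}
\sE[G_\tau]=\tau^{\beta-1}\,E_*\,,\quad\sN[G_\tau]=\tau^{\beta-2}\,\nu_*\,,
\end{equation}
where
\begin{equation}\label{Estar}
E_*:=\sE[G_1]=\frac{n-1}{n-1-d/2}\;b_*^{\beta-1}\,M_*^{1-\gamma}\,M^\gamma\,.
\end{equation}

\begin{proposition}\label{Prop:Scaled}
Let $f\in\mathrm L^{p+1}\cap\mathcal D^{1,2}(\R^d)$ be non-zero. Then $M=\sM[f]$ is finite and
\begin{equation}\label{Scaled}
\sI[f]+\tau\,\sE[f]\ge\frac{\tau^\beta}\beta\,E_*\quad\forall\;\tau>0\,,
\end{equation}
with equality if $f=G_\tau$. In particular, $\K\,M^\gamma=E_*/\beta$.
\end{proposition}

\begin{proof}
The right hand side of~\eqref{Scaled} is a fixed multiple of $M^\gamma$. By density and Fatou's lemma, we may therefore assume that $f\in C_c^1(\R^d)$. Given $b>0$, choose $a$ so that $(\mathrm B_d)$ applies:
\[
\kappa\,\sI[f]+(n-d)\,b\,\sE[f]\ge b\,\big[(n-1)\,a\,M+Z_d(a,b)\big]\,.
\]
The bracket is a convex function of $a$, with derivative $(n-1)\,(M-\sM[g_{a,b}])$. It is smallest when $g=g_{a,b}$ has mass $M$. For this profile, \eqref{Profile} yields
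\begin{equation}\label{Comparison}
\kappa\,\sI[f]+(n-d)\,b\,\sE[f]\ge\big(n-\tfrac d2\big)\,b\,\sE[g]\,,
\end{equation}
and shows that equality holds for $f=g$. Taking $b=\tau\,b_*$ and dividing by $\kappa$, we get~\eqref{Scaled}. The case $\tau=1$ identifies $\K$.
\end{proof}

\section{Proofs of Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Sharp}}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $M=\sM[f]$ and $D:=E_*-\sE[f]$. The function $G_1^{1-p}$ has the form $a+b_*\,|x|^2$. Since $f$ and $G_1$ have the same mass and $\sN[f]\le\nu_*=\sN[G_1]$, we have
\begin{equation}\label{RD}
0\le\cR[f]\le\cR[f|G_1]\le\tfrac{2p}{p+1}\,D\,.
\end{equation}
We apply~\eqref{Scaled} with $\tau=1+h$ and $h\ge0$. Taylor's formula gives $\frac1\beta\,(\tau^\beta-1)\ge h-\frac12\,(1-\beta)\,h^2$, so that
\[
\delta[f]\ge\frac{\tau^\beta-1}\beta\,E_*-h\,\sE[f]\ge h\,D-\frac{1-\beta}2\,h^2\,E_*\,.
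\]
The choice $h=D/((1-\beta)\,E_*)$ shows that
\[
\delta[f]\ge\frac{D^2}{2\,(1-\beta)\,E_*}\,.
\]
Together with~\eqref{RD} and $E_*=\beta\,\K\,M^\gamma$, this is~\eqref{Main}.
\end{proof}

The next proof sends a small amount of mass to infinity, in order to adjust the second moment at no cost in the deficit. See~\cite[Chapter~7]{BDNS} for a discussion of the role of the tails.

\begin{proof}[Proof of Proposition~\ref{Prop:Sharp}]
Let $f$ be even, and let $G$ be the centered profile with the same mass and the same second moment. For any $g\in\mathfrak M$, the function $g^{1-p}=a+b\,|x-y|^2$ has the same integral against $|f|^{2p}$ and against $G^{2p}$. Hence $\cR[f|g]=\cR[G|g]+\frac{2p}{p+1}\,(\sE[G]-\sE[f])$, and
\begin{equation}\label{Reven}
\cR[f]=\tfrac{2p}{p+1}\,\big(\sE[G]-\sE[f]\big)\,.
\end{equation}

Now take $M=1$, write $\nu=\rho^{\beta-2}\,\nu_*$ with $0<\rho\le1$, and let $\tau>\rho$, so that $\sN[G_\tau]<\nu$. Given a non-zero even function $0\le\chi\in C_c^\infty(\R^d)$ and a unit vector $\omega$, consider
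\[
f_\varepsilon:=G_\tau+\varepsilon\,\chi(\cdot-L\,\omega)+\varepsilon\,\chi(\cdot+L\,\omega)\,.
\]
For small $\varepsilon>0$, the quantity $\sN[f_\varepsilon]$ is less than $\nu$ at $L=0$, is continuous in $L$, and tends to infinity with $L$. We choose $L=L(\varepsilon)$ such that $\sN[f_\varepsilon]=\nu$. As $\varepsilon\to0$, the values of $\sI$, $\sE$ and $\sM$ at $f_\varepsilon$ converge to their values at $G_\tau$, whatever $L$ is. By~\eqref{Gtau}, \eqref{Reven} and the equality case in~\eqref{Scaled},
\begin{align*}
\lim_{\varepsilon\to0}\delta[f_\varepsilon]&=\Big(\tfrac1\beta\,(\tau^\beta-1)-(\tau-1)\,\tau^{\beta-1}\Big)\,E_*\,,\\
\lim_{\varepsilon\to0}\cR[f_\varepsilon]&=\tfrac{2p}{p+1}\,\big(\rho^{\beta-1}-\tau^{\beta-1}\big)\,E_*\,.
\end{align*}
If $\nu>\nu_*$, that is $\rho<1$, we take $\tau=1$. The first limit is then zero and the second one is positive. If $\nu=\nu_*$, we take $\tau=1+h$. As $h\to0_+$, the two limits are equivalent to $\frac12\,(1-\beta)\,h^2\,E_*$ and $\frac{2p}{p+1}\,(1-\beta)\,h\,E_*$ respectively. The ratio of the first to the square of the second converges to $\Cpd$.
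\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

\noindent(i) \emph{The reference profile.} By~\eqref{RD}, Inequality~\eqref{Main} still holds if $\cR[f]$ is replaced by $\cR[f|G_1]$, with no optimization on translations. This is the more precise form of the result stated in~\cite[Section~6]{DT13}.

\smallskip\noindent(ii) \emph{The scale invariant form.} With $t=\sE[f]/E_*$, the best choice in~\eqref{Scaled} is $\tau=t^{-1/(1-\beta)}$. It gives
\[
\sI[f]\ge\frac{1-\beta}\beta\;t^{-\frac\beta{1-\beta}}\,E_*\,,
\]
which is the sharp inequality of~\cite{DD} in scale invariant form. The classification of all optimal functions, also obtained in~\cite{DD}, is neither needed nor reproved here.

\smallskip\noindent(iii) \emph{The critical case.} Lemma~\ref{Lem:Induction} and the derivation of~\eqref{Comparison} remain valid if $n=d\ge3$, that is, if $p=d/(d-2)$. Inequality~\eqref{Comparison} then says that $\sI[f]\ge\sI[g]$ whenever $f$ and the profile $g$ have the same mass. The induction thus also proves the sharp Sobolev inequality of T.~Aubin~\cite{Aubin} and G.~Talenti~\cite{Talenti}. The term involving $\sE[f]$ drops out, so that no remainder is obtained in this case.

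\appendix
\section{Explicit values of the constants}\label{Sec:Appendix}

In polar coordinates, $M_*$ is a Beta integral, equal to $\pi^{d/2}\,\Gamma(n-\frac d2)/\Gamma(n)$. In terms of $p$, we have
\[
b_*=\frac{(p-1)^2\,(p+1)}{4\,(d-p\,(d-2))}\,,\quad1-\beta=\frac{d\,(p-1)}{d-p\,(d-4)}\,,
\]
\[
\frac{n-1}{n-1-d/2}=\frac{2\,(p+1)}{d+2-p\,(d-2)}\,,\quad b_*^{\beta-1}=b_*\,\sigma_*\,.
\]
From~\eqref{Estar} and $\K\,M^\gamma=E_*/\beta$, we deduce that
\[
\K=\frac{(p+1)\,(d-p\,(d-4))}{(d-p\,(d-2))\,(d+2-p\,(d-2))}\;b_*\,\sigma_*\,M_*^{1-\gamma}
\]
and
\[
\Cpd=\frac{(d-p\,(d-4))\,(d-p\,(d-2))\,(d+2-p\,(d-2))}{4\,d\,p^2\,(p-1)^3}\;\frac{M_*^{\gamma-1}}{\sigma_*}\,.
\]
The constant of~\cite[Appendix~A]{DT13} is given by the same formula with the denominator $16\,p^3\,(p-1)^2$ in place of $4\,d\,p^2\,(p-1)^3$. This accounts for the factor $4p/(d\,(p-1))=2n/d$ mentioned in Section~\ref{Sec:Intro}. The misprinted value of $\sigma_*$ is larger than the correct one, and would only make that constant smaller.

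\end{document}
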